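\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Five collinear points in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that in all sufficiently high dimensions, every red--blue colouring of Euclidean space contains five collinear points of one colour with unit gaps. By a 1973 construction of Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus, five cannot be replaced by six in any dimension.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory asks which configurations cannot be avoided when the points of $\E^n$ are coloured. For configurations $F_1$ and $F_2$, the notation
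$$\E^n\rightarrow(F_1,F_2)$$
means that every red--blue colouring of $\E^n$ has a red congruent copy of $F_1$ or a blue congruent copy of $F_2$. No regularity of the colouring is assumed. Write $\ell_m$ for the set $\{0,1,\dots,m-1\}$ on a line. The known results on these configurations include the following.
\begin{itemize}
\item Arman and Tsaturian \cite{AT} proved $\E^3\rightarrow(\ell_2,\ell_6)$. The largest $m$ with $\E^n\rightarrow(\ell_2,\ell_m)$ grows exponentially with $n$, by results of Szlam \cite{Sz} and of Conlon and Fox \cite{CF}.
\item Erd\H os et al.\ \cite{E1} proved $\E^3\rightarrow(\ell_3,\ell_3)$. They also showed that $\E^n\not\rightarrow(\ell_6,\ell_6)$ for every $n$, by colouring $x$ with the parity of $\lfloor |x|^2/6\rfloor$.
\item Following Conlon and Wu \cite{CW} and F\"uhrer and T\'oth \cite{FT}, Currier, Moore and Yip \cite{CMY2} showed that the arrow fails in every dimension for $(\ell_3,\ell_{20})$, $(\ell_4,\ell_{14})$ and $(\ell_5,\ell_8)$. In \cite{CMY1} they proved $\E^2\rightarrow(\ell_3,\ell_3)$.
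\item Hoff, Hu and Liu \cite{HHL} recently proved $\E^2\rightarrow(\ell_2,\ell_7)$, $\E^7\rightarrow(\ell_3,\ell_6)$ and $\E^4\rightarrow(\ell_4,\ell_4)$.
\end{itemize}
Thus the longest monochromatic line that is forced in high dimension has either four or five points. It is proved here (Theorem~\ref{thm:main}) that
$$\E^n\rightarrow(\ell_5,\ell_5)\qquad\text{for all sufficiently large } n.$$
So the colouring of Erd\H os et al.\ is optimal: $\E^n\rightarrow(\ell_m,\ell_m)$ holds for some $n$ if and only if $m\le5$. The asymmetric relation $\E^n\rightarrow(\ell_4,\ell_5)$ follows, and for $(\ell_5,\ell_m)$ only $m=6,7$ remain undecided. The proof gives no explicit value of $n$.

Section~2 is preparatory and reduces the problem to one about colourings of $\Q$. It adapts the method of OpenAI's classification of Ramsey sets \cite{OA1} to sets lying on several concentric spheres. The combination of ultrafilters, group words, permutation averaging and the Hales--Jewett theorem comes from that paper, and a related statement for orbits of soluble groups is due to K\v r\'\i\v z \cite{Kr}. The main work is in Section~3, where the problem on $\Q$ is solved using the arithmetic regularity lemma of Green and Tao \cite{GT}. Invariant random colourings, which appear in Lemma~\ref{l:force}, are also used in \cite{OA2,HHL}.

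\section{Existence of a copy with monochromatic shells}

Let $\E^\infty=\bigcup_n\E^n$ be the space of finitely supported real sequences.

\begin{theorem}\label{thm:shell}
Let $T\subset\Q^d$ be finite, and let $\E^\infty$ be coloured red and blue. Then there is an isometric embedding $\iota:T\to\E^\infty$ such that the colour of $\iota(x)$ depends only on $|x|$.
\end{theorem}

The proof rests on three lemmas. Let $G$ be a group generated by elements $g_a$ ($a\in\R$), with $g_0=1$, and let $G=\gamma_1\supset\gamma_2\supset\cdots$ be its lower central series. A \emph{word map} on $\R^d$ is an expression
$$U(x)=h_0\,g_{\alpha_1(x)}\,h_1\cdots g_{\alpha_k(x)}\,h_k,$$
where $h_j\in G$ and the $\alpha_j$ are affine functions. Its \emph{form} is $q_U(v)=\sum_j(\alpha_j(v)-\alpha_j(0))^2$. Forms add when word maps are multiplied. Call $U$ \emph{$\delta$-small} if $q_U(v)\le\delta|v|^2$ for all $v$.

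\begin{lemma}\label{l:group}
For every red--blue colouring of $\E^\infty$ there is such a group $G$, with a red--blue colouring, that has the following property. If $T\subset\R^d$ is finite and $U$ is a word map with form $|v|^2$, then some isometric embedding $\iota:T\to\E^\infty$ gives each $\iota(x)$ the colour of $U(x)$.
\end{lemma}

\begin{proof}
Let $S$ be the semigroup of nonempty finite real sequences under concatenation. Padding with zeros colours $S$, and the colouring extends continuously to the Stone--\v Cech compactification $\beta S$. As in \cite{HS}, $\beta S$ is a semigroup in which all right multiplications, and left multiplications by elements of $S$, are continuous. It has an idempotent $p$ for which $p(\beta S)p$ is a group. Regard $a\in\R$ as a one-term sequence, put $g_a=(pap)(p0p)^{-1}$, and let $G$ be the group generated by these elements.

The continuity properties give $\overline A\,\overline B\subset\overline{AB}$ in $(\beta S)^T$ for all $A,B\subset S^T$. Hence $(U(x))_{x\in T}$ lies in the closure of the set of tuples
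$$\big(w_0\,\alpha_1(x)\,w_1\cdots\alpha_k(x)\,w_k\big)_{x\in T},\qquad w_0,\dots,w_k\in S.$$
One of these tuples has the same colours as $(U(x))_{x\in T}$, and each of them is an isometric copy of $T$.
\end{proof}

\begin{lemma}\label{l:radial}
For every finite $T\subset\Q^d$ and every $m$, there is a word map $\Psi$ with form $|v|^2$ such that, for $x\in T$, the class of $\Psi(x)$ modulo $\gamma_m$ depends only on $|x|$.
\end{lemma}

\begin{proof}
First, affine functions $\alpha_1,\dots,\alpha_k$ are constructed such that $\sum_j(\alpha_j(v)-\alpha_j(0))^2$ is a positive multiple of $|v|^2$ and, for $x\in T$, the multiset $\{\alpha_j(x)\}$ depends only on $|x|$.

Scale $T$ into $\Z^d$ and append a coordinate $1$. Its elements become primitive, pairwise non-parallel vectors of $\Z^{d+1}$. For a finitely supported $\omega:\Z^{d+1}\to\R$ put $\omega_x(t)=\sum_{\langle\xi,x\rangle=t}\omega(\xi)$. The \emph{defect} of $\omega$ is the vector whose entries are
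\begin{itemize}
\item the numbers $\omega_x(t)-\omega_{x'}(t)$, for $t\in\Z$ and $x,x'\in T$ with $|x|=|x'|$, which are said to have \emph{height} $|t|/|x|$;
\item the entries of the traceless part of $\sum_\xi\omega(\xi)\xi\xi^{\mathsf T}$, which have height $0$.
\end{itemize}
It suffices to find $\omega\ge0$ with zero defect that is positive at some $\xi\ne0$. Indeed, the conditions are linear with rational coefficients, so $\omega$ can then be taken integer-valued, and the functions $\langle\xi,\cdot\rangle$ with multiplicities $\omega(\xi)$ give the $\alpha_j$.

Start with $\omega(\xi)=\phi(\xi/L)$, where $\phi\ge0$ is smooth, radial, supported in the unit ball and equal to $1$ near $0$, and let $L\to\infty$. The matrix entries of the defect vanish by symmetry. By Poisson summation, for every $A$,
$$\omega_x(t)=\frac1{|x|}\int_{\langle\xi,x\rangle=t}\phi(\xi/L)\,d\xi+O_A(L^{-A})$$
uniformly in $t$. The main term depends only on $t$ and $|x|$. So the defect has $\ell^1$-norm $O_A(L^{-A})$ for every $A$, and it vanishes above height $L$.

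For each $x,t$ choose a lattice point $\xi_{x,t}$ with $\langle\xi_{x,t},x\rangle=t$, at bounded distance from $tx/|x|^2$. There are $\theta<1$ and $h_0>0$, depending only on $T$, such that
$$|\langle\xi_{x,t},x'\rangle|/|x'|\le\theta|t|/|x|\qquad\text{whenever } x'\in T\setminus\{x\} \text{ and } |t|/|x|\ge h_0.$$
Suppose that the defect vanishes above height $h$. For all $(x,t)$ with $\max(\theta h,h_0)<|t|/|x|\le h$, add the mass $\max_{|x'|=|x|}\omega_{x'}(t)-\omega_x(t)$ at $\xi_{x,t}$. Now the defect vanishes above height $\max(\theta h,h_0)$. The added mass is at most the $\ell^1$-norm of the entries of the first kind, so this norm grows by a bounded factor. After $O(\log L)$ rounds the defect vanishes above height $h_0$. The total added mass is $O_A(L^{-A})$ for every $A$ and lies at points of norm $O(L)$, so the whole defect is $o(1)$.

The defects that vanish above height $h_0$ form a finite-dimensional space independent of $L$. Fix functions whose defects are a basis of it. Subtracting a combination of them with coefficients $o(1)$ makes the defect zero. For large $L$ this keeps $\omega\ge0$, because $\omega\ge1$ on their supports. So the $\alpha_j$ exist.

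Next, define words in letters $t_1,\dots,t_k$ by $W_1=t_1\cdots t_k$ and $W_{j+1}=\prod_\sigma W_j^\sigma$, where $\sigma$ runs in a fixed order over the permutations of the letters. In any group, $W_j$ is symmetric modulo $\gamma_{j+1}$. This is clear for $j=1$. If it holds for $j$, then the $W_j^\sigma$ commute modulo $\gamma_{j+2}$, and permuting the letters only permutes these factors. All letters occur equally often in $W_m$. So, after multiplying the $\alpha_j$ by a common constant, $\Psi(x)=W_m(g_{\alpha_1(x)},\dots,g_{\alpha_k(x)})$ is as required.
\end{proof}

\begin{lemma}\label{l:correct}
Let $T\subset\R^d$ have $m$ points, and let $x_0\in T$, $g\in\gamma_m$ and $\delta>0$. Then there are $\delta$-small word maps $U,U'$ with equal forms such that $U(x_0)=1$, $U'(x_0)=g$, and $U=U'$ on $T\setminus\{x_0\}$.
\end{lemma}

\begin{proof}
Arbitrary values at two distinct points $x_0,x_1$ can be attained by an arbitrarily small word map. To see this, let $\alpha$ be affine with $\alpha(x_0)=0$ and $\alpha(x_1)=1$. The word map
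$$\prod_{j=0}^{N-1}g_{ja/N}^{-1}\,g_{(j+\alpha(x))a/N}$$
is $O(1/N)$-small and has the pair of values $(1,g_a)$. The pair $(g_a,1)$ is obtained similarly. Products of these pairs and constant pairs give all of $G^2$.

For $J\subset T\setminus\{x_0\}$, let $H_J$ be the set of $g\in G$ for which the conclusion holds for every $\delta$, with $U=U'$ required only on $J$. It is a subgroup, as shown by the pairs $(UV,U'V')$ and $(g^{-1}U',g^{-1}U)$. Also $H_\emptyset=G$.

Let $U,U'$ correspond to $g\in H_J$, let $h\in G$, and let $x_1\in T\setminus(J\cup\{x_0\})$. Choose a small $Z$ with $Z(x_0)=h$ and $Z(x_1)=U(x_1)^{-1}$. The maps $UZU'$ and $U'ZU$ agree on $J\cup\{x_1\}$, and their values at $x_0$ are $hg$ and $gh$. Hence $(hg)^{-1}gh\in H_{J\cup\{x_1\}}$. By induction, $H_J\supset\gamma_{|J|+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $m=|T|$ and $Y=\{|x|:x\in T\}$, and take $G$ from Lemma~\ref{l:group}. By the Hales--Jewett theorem \cite{HJ}, there is $N$ such that every colouring of $T^N$ with $2^m$ colours has a monochromatic line. Here a line $\Lambda$ is the image of $T$ under a map $z_\Lambda:\R^d\to(\R^d)^N$, where $k_\Lambda\ge1$ coordinates of $z_\Lambda(x)$ equal $x$ and the others are fixed elements of $T$.

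It is enough to find $\Phi:T^N\times Y\to G$ and word maps $\Psi_\Lambda$ with form $|v|^2$ such that
\begin{equation}\label{eq:match}
\Psi_\Lambda(x)=\Phi(z_\Lambda(x),|x|)\qquad\text{for all lines }\Lambda\text{ and all }x\in T.
\end{equation}
Indeed, colour $z\in T^N$ by the list of colours of $\Phi(z,y)$, $y\in Y$. If $\Lambda$ is monochromatic, the colour of $\Psi_\Lambda(x)$ depends only on $|x|$, and Lemma~\ref{l:group} applies.

Put $\eps=1/(2N)$, write $|z_\Lambda(x)|^2=k_\Lambda|x|^2+c_\Lambda$, and fix an integer $C\ge\max_\Lambda c_\Lambda$. By the four-square theorem, $1-\eps k_\Lambda=a_1^2+\dots+a_4^2$ and $C-\eps c_\Lambda=|w|^2$, with $a_i\in\Q$ and $w\in\Q^4$. The map $u_\Lambda(x)=(a_1x,\dots,a_4x,w)$ satisfies
$$|u_\Lambda(x)|^2=|x|^2-\eps|z_\Lambda(x)|^2+C.$$
Apply Lemma~\ref{l:radial} to $\bigcup_\Lambda u_\Lambda(T)$ and put $\Psi_\Lambda=\Psi\circ u_\Lambda$. Modulo $\gamma_m$, the value $\Psi_\Lambda(x)$ depends only on $(z_\Lambda(x),|x|)$. So $\Phi$ can be chosen to satisfy \eqref{eq:match} modulo $\gamma_m$. At this stage $\Psi_\Lambda$ has form $(1-\eps k_\Lambda)|v|^2$.

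The pairs $(\Lambda,x_0)$ are now corrected one at a time. Apply Lemma~\ref{l:correct} to the element $g=\Phi(z_\Lambda(x_0),|x_0|)\Psi_\Lambda(x_0)^{-1}$ of $\gamma_m$. Put $\widetilde U(z)=U(z_j)$, where $j$ is a variable coordinate of $\Lambda$. Replace $\Phi$ by $\widetilde U\Phi$, replace $\Psi_\Lambda$ by $U'\Psi_\Lambda$, and replace every other $\Psi_{\Lambda'}$ by $(\widetilde U\circ z_{\Lambda'})\Psi_{\Lambda'}$. This makes \eqref{eq:match} exact at $(\Lambda,x_0)$ and preserves all the other congruences and equalities.

Let $B$ be the product of all the maps $\widetilde U$. At the end, \eqref{eq:match} holds and $\Psi_\Lambda$ has form $(1-\eps k_\Lambda)|v|^2+q_{B\circ z_\Lambda}(v)$. If $\delta$ was taken small enough, then $B$ is $\eps$-small, so $\eps|z|^2-q_B(z)=\sum_i\beta_i(z)^2$ for some linear functions $\beta_i$. Put $B'(z)=\prod_i g_{\beta_i(z)}$. Multiplying $\Phi$ on the left by $B'$, and each $\Psi_\Lambda$ by $B'\circ z_\Lambda$, makes every form equal to $|v|^2$.
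\end{proof}

\section{Existence of a monochromatic quadratic progression}

A \emph{quadratic progression} is a sequence $x+id+\binom i2$, $0\le i\le4$, with $x,d\in\Q$. Its terms need not be distinct.

\begin{theorem}\label{thm:Q}
Every red--blue colouring of $\Q$ contains a monochromatic quadratic progression.
\end{theorem}

This fails for the rationals with denominator prime to $5$. There the residues of a progression modulo $5$ form a translate of $\{0,1,3\}$, and one can colour the residues $0,1$ red and $2,3,4$ blue. The divisibility of $\Q$ is used in Lemma~\ref{l:model} to obtain a connected model of the colouring.

Colours are written as $\pm1$. Call $f:\Q\to\{\pm1\}$ \emph{good} if it has no monochromatic quadratic progression. The seven lemmas below lead to the conclusion that no good colouring exists. A \emph{run} of a sequence is a maximal block of equal consecutive terms.

\begin{lemma}\label{l:runs}
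If $f$ is good and $y\in\Q$, then all runs of $(f(y+r))_{r\in\Z}$ have length $2$ or $3$. Moreover, if $f(y)=f(y+2)$, then $f(y+\frac12)\ne f(y)$.
\end{lemma}

\begin{proof}
The second statement comes from the progression $y+(2,\frac12,0,\frac12,2)$. The progression $y+(3,1,0,0,1)$ shows that $f(y)=f(y+1)$ implies $f(y+3)\ne f(y)$. So runs have length at most $3$, and a run of length at least $2$ is followed by another such run. If a run of length $1$ occurred, the sequence would therefore alternate everywhere to its left. For $z$ in that part, the second statement at $z$ and at $z+2$ gives $f(z+\frac12)=f(z+\frac52)=-f(z)$. At $z+\frac12$ it then gives $f(z+1)=f(z)$, a contradiction.
\end{proof}

If the last four terms of a progression have the same colour, then the colour of the first is forced. The next lemma shows that this happens near every point.

\begin{lemma}\label{l:force}
If $f$ is good, there is a finite set $\mathcal K$ of triples $(r,\lambda,k)$, with integers $r\ge0$, $\lambda\ge1$ and $k\in\Q$, that has the following property. For all $y,d\in\Q$, some triple in $\mathcal K$ gives the same colour to the four points
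$$y+r+i(\lambda d+k)+\tbinom i2,\qquad 1\le i\le4.$$
\end{lemma}

\begin{proof}
By translating $y$ and scaling $d$, it suffices to find $\mathcal K\subset\Z\times\Q_{>0}\times\Q$. Suppose that no finite set works. A limit of families $f_s(t)=f(y+sd+t)$ is then a family $(f_s)_{s\in\Q_{>0}}$ of good colourings such that the four values $f_{i\lambda}(r+ik+\binom i2)$ are never all equal, for any $(r,\lambda,k)\in\Z\times\Q_{>0}\times\Q$.

Such families form a compact set, preserved by the soluble group of maps $f_s(t)\mapsto f_{\lambda s}(t+r+ks)$. Choose a family at random according to an invariant probability measure. Then $f_1,\dots,f_4$ have the same translation-invariant law. Their joint law is invariant under each \emph{move} $(r,k)\in\Z\times\Q$, which translates $f_i$ by $r+ik$.

For a bounded function $v$ of $f_j$, let $A_hv$ be its ergodic average over translations by $h\Z$. If some move leaves a bounded function $u$ unchanged and translates $f_j$ by $\pm h$, then
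\begin{equation}\label{eq:avg}
\Ex[uv]=\Ex[u\,A_hv].
\end{equation}

\emph{One colouring.} Let $g$ be any of the $f_i$ and put $\tau=A_1[g(0)g(1)]$. This is the number of runs of length $3$ per unit length on $\Z$, so $0\le\tau\le\frac13$. Almost surely,
\begin{equation}\label{eq:facts}
|A_2g(0)|\le\tau,\qquad |A_3g(0)|\le\tfrac13,\qquad \big|A_{1/2}[g(0)g(\tfrac12)]\big|=\tfrac12(1+\tau),
\end{equation}
and $A_3g(0)=0$ when $\tau=\frac13$. These facts are verified as follows.

The sum $g(y)+g(y+2)$ is nonzero only if $y$ starts a run of length $3$. Successive such $y$ have opposite parities, which gives the first inequality. The sum $g(y)+g(y+3)$ is nonzero only if $y+1$ starts a run of length $2$, and then $g(y+6)\ne g(y)$. This gives both statements about $A_3$.

For the last identity put $s_j=g(\frac j2)g(\frac{j+1}2)$, and call $j$ a \emph{cut} if $s_j\ne s_{j+1}$, that is, if $g(\frac j2)\ne g(\frac j2+1)$. By Lemma~\ref{l:runs}, successive cuts of the same parity are $4$ or $6$ apart. When they are $6$ apart, the second of the six terms between them is $-1$. Thus a run of $(s_j)$ of even length has length $4$ and lies between two runs of length $1$, while two adjacent odd runs have total length $4$ or $6$.

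So exactly one of any two adjacent runs has length $1$, unless both have length $3$. In that case they read $({-}{-}{-}{+}{+}{+})$, and the rule on second terms forces the block $({-}{+}{+}{+})$ to repeat for ever afterwards. The exception therefore occurs at most once, and by translation invariance it almost surely does not occur. Hence there is a sign $\theta$ such that $-\theta$ never occurs twice in succession. This means that $\theta(s_j+s_{j+1})=1+s_js_{j+1}$ for all $j$. Averaging over even $j$ gives the identity.

\emph{An upper bound.} Put $c_i=f_i(\binom i2)$ and $P=c_1c_2c_3c_4$, and let $\rho$ be the probability that $P=1$. Since the $c_i$ are not all equal,
$$1+\sum_{i<j}c_ic_j+P=0.$$
The move $(-i,1)$ fixes $f_i$ and translates $f_j$ by $j-i$. The move $(-1,\frac12)$ fixes $f_2$ and translates $f_4$ by $1$. Applying \eqref{eq:avg} with these moves and then with $(h,0)$ gives $\Ex[c_ic_j]=\Ex[A_hc_i\,A_hc_j]$, where $h=2$ for the pair $(1,3)$, $h=3$ for the pair $(1,4)$, and $h=1$ for the other four pairs.

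Write $m_i=A_1c_i$ and $\alpha_h=\Ex[(A_hc_1)^2]$. The function $A_hc_i-m_i$ is orthogonal to every $m_j$ and has squared norm $\alpha_h-\alpha_1$. So $\Ex[c_ic_j]\ge\Ex[m_im_j]-(\alpha_h-\alpha_1)$. Also $\sum_{i<j}\Ex[m_im_j]\ge-2\alpha_1$, since $(\sum m_i)^2\ge0$. Therefore
\begin{equation}\label{eq:upper}
2\rho=-\sum_{i<j}\Ex[c_ic_j]\le\alpha_2+\alpha_3\le\Ex[\tau^2]+\alpha_3.
\end{equation}

\emph{A lower bound.} Let $P'$ be the image of $P$ under the move $(-1,\frac12)$. Then $PP'=\sigma_1\sigma_3\sigma_4$, where
$$\sigma_1=f_1(0)f_1(-\tfrac12),\qquad \sigma_3=f_3(3)f_3(\tfrac72),\qquad \sigma_4=f_4(6)f_4(7).$$
Hence $\sigma_1\ne\sigma_3\sigma_4$ with probability at most $2\rho$. Let $\theta$ be the sign of $A_{1/2}\sigma_1$, which is unchanged by all moves in $\Z\times\frac12\Z$. By \eqref{eq:facts}, $\Ex[\theta\sigma_1]=\frac12(1+\Ex\tau)$. Write $\tau_i$ for the value of $\tau$ at $f_i$. Using \eqref{eq:avg} with the moves $(-2,\frac12)$ and $(-3,1)$,
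$$\Ex[\theta\sigma_3\sigma_4]=\Ex[\theta\,A_{1/2}\sigma_3\,A_1\sigma_4]\le\tfrac12\Ex[(1+\tau_3)\tau_4]\le\tfrac12(\Ex\tau+\Ex[\tau^2]).$$
Subtracting gives $4\rho\ge\frac12(1-\Ex[\tau^2])$.

Together with \eqref{eq:upper}, this yields $5\Ex[\tau^2]+4\alpha_3\ge1$. Both $\Ex[\tau^2]$ and $\alpha_3$ are at most $\frac19$, so both equal $\frac19$. But then $\tau=\frac13$ almost surely, which gives $\alpha_3=0$, a contradiction.
\end{proof}

An \emph{array} is a family of functions $e_r:\Q\to\{\pm1\}$ ($r\in\Z$), called its \emph{rows}, such that:
\begin{itemize}
\item[(i)] for every $s$, all runs of $(e_r(s))_{r\in\Z}$ have length $2$ or $3$;
\item[(ii)] for all $r\in\Z$ and $x,d\in\Q$, the following five values are not all equal:
$$e_{r+3}(x),\quad e_{r+1}(x+d),\quad e_r(x+2d),\quad e_r(x+3d),\quad e_{r+1}(x+4d).$$
\end{itemize}
If $f$ is good and $y,h\in\Q$, then $e_r(s)=f(y+sh+r)$ is an array. Arrays are preserved by pointwise limits, by affine changes of $s$, and by exchanging the colours. Intervals below are closed intervals of $\Q$ with rational endpoints. Let $H(r,l)$ be the statement that on every interval of length $l$, one of the rows $r,r+1,r+2$ is constant.

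\begin{lemma}\label{l:step}
Let row $r$ of an array have the constant value $c$ on an interval $I$. Suppose that either
\begin{itemize}
\item[(a)] row $r$ is constant on the concentric interval of length $3|I|$, or
\item[(b)] $H(r-1,\frac78|I|)$ holds.
\end{itemize}
Then row $r+2$ or row $r+3$ has the constant value $-c$ on $I$.
\end{lemma}

\begin{proof}
Take $r=1$ and $c=1$. Call a point $s$ with $e_1(s)=1$ \emph{low} if $e_0(s)=-1$, and \emph{high} if $e_2(s)=-1$. By (i), $e_2=1$ at low points and $e_0=1$ at high points, so no point is both.

Suppose that $e_3(u)=e_4(v)=1$ for some $u,v\in I$. By (i), $u$ is low and $v$ is high. After an affine change of variable, $u=0$ and $v=1$. Apply (ii) to rows $3,1,0$ with $x=0$, and to rows $4,2,1$ with $x=1$. This gives two rules, valid whenever $e_1=1$ at the five points $x,\dots,x+4d$:
\begin{itemize}
\item[(A)] if one of $2d$ and $3d$ is high, then the other is low;
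\item[(B)] if one of $1+d$ and $1+4d$ is low, then the other is high.
\end{itemize}
In case (a), $e_1=1$ on $[0,2]$. In case (b), $e_1=1$ on $[0,1]$ and $H(0,\frac78)$ holds. Then $e_1=1$ also on every interval of length at most $\frac78$ that contains a low and a high point, because rows $0$ and $2$ are not constant there. In both cases the following deductions can be made in order.
\begin{center}
\begin{tabular}{c|c|l|l}
rule & $d$ & conclusion & $e_1=1$ also on\\ \hline
(B) & $-1/4$ & $3/4$ is high & \\
(A) & $1/4$ & $1/2$ is low & $[1/2,\,4/3]$\\
(A) & $1/3$ & $2/3$ is low & $[2/3,\,3/2]$\\
(A) & $3/8$ & $9/8$ is low & \\
(B) & $1/8$ & $3/2$ is high & $[9/8,\,2]$
\end{tabular}
\end{center}
Now $e_1=1$ on $[0,2]$, and both $1$ and $\frac32$ are high. This contradicts (A) with $d=\frac12$.
\end{proof}

Because $\frac78<1$, constancy can be passed to longer and longer intervals.

\begin{lemma}\label{l:growth}
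For every integer $K\ge0$ and all rationals $\delta,L>0$, there is an integer $R$ with the following property. Suppose that on every interval of length $\delta$, one of the rows $0,\dots,K$ of an array is constant. Then for each colour $c$, one of the rows $R,\dots,R+5$ has the constant value $c$ on $[0,L]$.
\end{lemma}

\begin{proof}
Let $I$ have length $l=3^{-K-1}\delta$. Start from the concentric interval of length $\delta$ and apply Lemma~\ref{l:step}(a) $K+1$ times. This gives rows $r_0<\dots<r_{K+1}$ that are constant on $I$, with $0\le r_0\le K$ and with gaps $2$ or $3$. So $H(K,l)$ and $H(K+1,l)$ hold. By Lemma~\ref{l:step}(b), $H(r-1,l)$ and $H(r,l)$ imply $H(r+1,l)$. Thus $H(r,l)$ holds for all $r\ge K$.

It is claimed that, for any $l$ and $R'$, if $H(r,l)$ holds for all $r\ge R'$, then $H(r,\frac87l)$ holds for all $r\ge R'+7$. Rescale so that $l=7$ and the interval under consideration is $[0,8]$. Some row $a\in\{R'+1,R'+2,R'+3\}$ is constant on $[0,7]$, and some row $b\in\{a-1,a,a+1\}$ is constant on $[1,8]$. If $a=b$, this row is constant on $[0,8]$.

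Otherwise two consecutive rows are constant on $[1,7]$. If their values differ, then by (i) the next row agrees there with the second of them. So for some $j\in[R',R'+4]$, rows $j$ and $j+1$ are constant and equal on $[1,7]$. For each $x\in[0,8]$ there is $d\in\{-1,0,1\}$ with $x+d,\dots,x+4d\in[1,7]$. By (ii), row $j+3$ is constant on $[0,8]$.

In either case one of the rows $R'+1,\dots,R'+7$ is constant on $[0,8]$. Repeated use of Lemma~\ref{l:step}(b) gives an infinite increasing sequence of constant rows starting from it, with gaps at most $3$. This proves the claim.

Iterating the claim gives $R=R(K,\delta,L)$ such that $H(r,L)$ holds for all $r\ge R-1$. One of the rows $R,R+1,R+2$ is constant on $[0,L]$, and Lemma~\ref{l:step}(b) supplies a row of the opposite colour.
\end{proof}

It remains to construct an array that violates Lemma~\ref{l:growth}. The terminology of \cite{GT} is used. A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice, together with a rational filtration $(G_i)$. Its Haar probability measure is denoted by $\mu$, and $\mathfrak g$ is the Lie algebra of $G$, with a fixed norm. The polynomial maps $\Z^k\to G$ adapted to the filtration form a group. Its quotient $X^{(k)}$ by the $\Gamma$-valued maps is a nilmanifold, filtered by the groups of $G_i$-valued maps. The points of $X^{(k)}$ are the \emph{polynomial orbits} $\Z^k\to X$.

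Three results of Green and Tao are needed; the first depends on \cite{GTZ}. Here $[N]=\{1,\dots,N\}$, $U^4$ is the Gowers norm, and $\mathcal F$ is an arbitrary growth function.
\begin{itemize}
\item[(GT1)] \cite[Proposition 2.7]{GT}. Let $a:[N]\to[0,1]$ and $\eps>0$. For some $M$ bounded in terms of $\eps$ and $\mathcal F$, one has $a=F\circ p+b+u$. Here $p$ is a polynomial orbit in a nilmanifold of degree at most $3$ and complexity at most $M$, the function $F$ is $M$-Lipschitz with values in $[0,1]$, and $|b|,|u|\le1$, $\|b\|_{L^2[N]}\le\eps$, $\|u\|_{U^4[N]}\le1/\mathcal F(M)$.
\item[(GT2)] \cite[Lemma 2.10 and the deduction of Theorem 1.2]{GT}. Let $p^*$ be a polynomial orbit in a nilmanifold $X^*$. For some $M$ bounded in terms of $X^*$ and $\mathcal F$, one has $p^*(n)=\pi(p(n),n\bmod q,n/N)$ on $[N]$. Here $q\le M$, the orbit $p$ is $(\mathcal F(M),N)$-irrational in a nilmanifold $X$ of complexity at most $M$, and $\pi:X\times\Z/q\Z\times[0,1]\to X^*$ is $M$-Lipschitz.
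\item[(GT3)] \cite[Theorem 1.11]{GT}, for translation-invariant systems. Fix $X$, $q$ and $\delta>0$, and let $p$ be $(A,N)$-irrational in $X$. Choose $n,d,d'$ independently and uniformly from three progressions in $[-N,N]$ of step $q$ and length at least $\delta N$. As $A,N\to\infty$, the law of the orbit $(s,t)\mapsto p(n+sd+td')$ tends to Haar measure on $X^{(2)}$, uniformly in $p$ and in the progressions.
\end{itemize}
Irrationality is used only through (GT3). There are finitely many nilmanifolds of given complexity, up to isomorphism. The next lemma describes all integer translates of a colouring on one nilmanifold.

\begin{lemma}\label{l:model}
Let $a:\Q\to\{0,1\}$ and $\eps>0$. There are a nilmanifold $X$, continuous functions $F_r:X\to[0,1]$ $(r\in\Z)$, and a sequence of quadruples $(y,Q,N,p)$, with $y\in\Q$, positive integers $Q,N$ and $p\in X^{(1)}$, along which the following hold.
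\begin{itemize}
\item[(a)] Every positive integer eventually divides $Q$, and $Q=o(N)$.
\item[(b)] For each fixed $r$, on $|n|\le5N$ one has $a(y+n/Q+r)=F_r(p(n))+b_r(n)+u_r(n)$, where $b_r$ and $u_r$ are uniformly bounded, the mean of $|b_r|$ is at most $\eps+o(1)$, and $\|u_r\|_{U^4}=o(1)$.
\item[(c)] For each fixed $\delta\in(0,1]$ and independent uniform integers $n,d,d'\in[-\delta N,\delta N]$, the law of $(s,t)\mapsto p(n+sd+td')$ tends to Haar measure on $X^{(2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
When (GT1) or (GT2) is applied to a sequence of inputs, there is a subsequence on which $M$ is fixed and $\mathcal F(M)$ can be replaced by a quantity tending to infinity. Otherwise, for each $M$ the attainable values of that quantity would have a finite upper limit, and a growth function exceeding these limits would contradict the statement. On a further subsequence the nilmanifold and $q$ are fixed, and the Lipschitz maps converge uniformly.

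Take $Q'=\nu!$ and $N'=Q'^2$ for $\nu=1,2,\dots$. Applying (GT1) in this way gives
$$a(n/Q')=F(p_0(n))+b(n)+u(n)\qquad(n\in[N']),$$
with $p_0$ in a fixed nilmanifold $X_0$ and $\|u\|_{U^4}=o(1)$. The map $n\mapsto(p_0(n+rQ'))_{r\in\Z}$ is a polynomial orbit in the fixed nilmanifold $X_0^{(1)}$. Applying (GT2) to it gives fixed $X$ and $q$, and increasingly irrational orbits $p'$ in $X$, such that
$$p_0(n+rQ')=\pi_r(p'(n),n\bmod q,n/N')\qquad(n\in[N'],\ r\in\Z).$$
Here $F$ and each $\pi_r$ converge uniformly, say to $\overline F$ and $\overline\pi_r$.

Let $N/N'\to0$ so slowly that $Q'=o(N)$, that (GT3) still applies to progressions of length comparable to $N$, and that $u$ has $U^4$-norm $o(1)$ on all progressions of step $q$ and of such length. By averaging, there is a progression $\{n_0+qn:|n|\le5N\}\subset[N']$ on which $|b|$ has mean at most $\eps+o(1)$. Eventually $q$ divides $Q'$, so translation by $rQ'$ changes this progression in only $o(N)$ points.

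Pass to a subsequence on which $n_0\bmod q$ is constant and $n_0/N'$ tends to some $t_0$. Put $y=n_0/Q'$, $Q=Q'/q$, $p(n)=p'(n_0+qn)$ and $F_r=\overline F\circ\overline\pi_r(\cdot,n_0\bmod q,t_0)$. The uniform errors $o(1)$ and the $o(N)$ changed points are absorbed into $b_r$.
\end{proof}

\begin{lemma}\label{l:open}
If a good colouring exists, then there are a nilmanifold $X$, an integer $K$, a number $\eta>0$, a colour $c_0$, and open sets $U_r^c\subset X$ $(r\in\Z,\ c=\pm1)$ such that:
\begin{itemize}
\item[(a)] the sets $U_r^c$ with $0\le r\le K$ cover $X$;
\item[(b)] $\mu(U_r^{c_0})\ge\eta/2$ for every $r$;
\item[(c)] for all $\xi\in\mathfrak g$ and $z\in X$, there is an array with $e_r(s)=c$ whenever $\exp(s\xi)z\in U_r^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be good and take $\mathcal K$ from Lemma~\ref{l:force}. Let $K$ and $\lambda_0$ be the largest values of $r$ and $\lambda$ in $\mathcal K$, and put $\eta=(10(K+1)\lambda_0|\mathcal K|)^{-1}$. Apply Lemma~\ref{l:model} to $a=(1+f)/2$ with $\eps=\eta/200$. Write $y_n=y+n/Q$.

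Let $D_r^c(n)$ be the proportion of integers $d\in[-N,N]$ for which all four points $y_{n+id}+r+\binom i2$, $1\le i\le4$, have colour $-c$. Since $f$ is good,
\begin{equation}\label{eq:forced}
D_r^c(n)>0\quad\Longrightarrow\quad f(y_n+r)=c.
\end{equation}
Far enough along the sequence, each map $d\mapsto\lambda d+kQ$ with $(r,\lambda,k)\in\mathcal K$ sends the integers with $|d|\le N/(2\lambda_0)$ injectively to integers in $[-N,N]$. So Lemma~\ref{l:force}, applied to $y_n$ and $d/Q$, gives
\begin{equation}\label{eq:sum}
\sum_{r=0}^K\sum_{c=\pm1}D_r^c(n)\ge2(K+1)\eta\qquad\text{for every }n.
\end{equation}

Next it is shown that for each fixed $r$ and $c$ there is a continuous $\Delta_r^c:X\to[0,1]$ with
\begin{equation}\label{eq:approx}
|D_r^c(n)-\Delta_r^c(p(n))|\le\eta/8\qquad\text{for all but }o(N)\text{ integers }n\in[-N,N].
\end{equation}
Let $\phi_i=F_{r+\binom i2}$ if $c=-1$, and $\phi_i=1-F_{r+\binom i2}$ if $c=1$. Replacing the four indicator functions in $D_r^c(n)$ one at a time leads to
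$$\widetilde D(n)=\Ex_{|d|\le N}\prod_{i=1}^4\phi_i(p(n+id)).$$
Each of the four error terms of type $b$ contributes at most $5\eps+o(1)$, for every $n\in[-N,N]$. The absolute value of each error term of type $u$ has mean $o(1)$ over $n$, since the $U^4$-norm controls averages over five-term arithmetic progressions (the generalised von Neumann theorem, see \cite{GT}). Thus $|D_r^c-\widetilde D|\le21\eps$ outside a set of size $o(N)$.

Under Haar measure on $X^{(1)}$, an orbit conditioned to have the value $g\Gamma$ at $0$ is $i\mapsto gw(i)\Gamma$, where $w$ is Haar-distributed among polynomial sequences with $w(0)=1$, modulo the $\Gamma$-valued ones. Therefore the conditional expectation
$$\Delta_r^c(g\Gamma)=\int\prod_{i=1}^4\phi_i(gw(i)\Gamma)\,dw$$
is continuous. Any two such sequences $w,w'$ are the restrictions to the axes of the polynomial map $w(s)w'(t)$. So restriction to the two axes is a surjective homomorphism on the maps that equal $1$ at the origin. It follows that, under Haar measure on $X^{(2)}$, the two restrictions are independent given the value at the origin. Expanding the square and using Lemma~\ref{l:model}(c) now gives
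$$\Ex_{|n|\le N}\big(\widetilde D(n)-\Delta_r^c(p(n))\big)^2\longrightarrow(1-2+1)\int(\Delta_r^c)^2\,d\mu=0.$$
As $21\eps<\eta/8$, this proves \eqref{eq:approx}.

Put $U_r^c=\{\Delta_r^c>\eta/4\}$. By \eqref{eq:sum}, \eqref{eq:approx} and the equidistribution of $p(n)$, the open set on which $\max_{0\le r\le K,\,c}\Delta_r^c<7\eta/8$ has measure zero. Hence it is empty, which proves (a).

Since $D_r^c(n)=D_0^c(n+rQ)$ and $Q=o(N)$, the mean of $D_r^c$ on $[-N,N]$ differs from that of $D_0^c$ by $o(1)$. By \eqref{eq:sum}, along a subsequence there is a colour $c_0$ for which this mean is at least $\eta-o(1)$. Then $\int\Delta_r^{c_0}\,d\mu\ge7\eta/8$ for every $r$, which proves (b).

For (c), by compactness it is enough to satisfy finitely many of the requirements $(s,r,c)$. Let $M$ be a common denominator of the numbers $s$ involved. The conditions $w(Ms,0)\in U_r^c$ define an open set of orbits $w\in X^{(2)}$. This set contains $(j,t)\mapsto\exp(j\xi/M)z$, so it has positive measure. Apply Lemma~\ref{l:model}(c) with $\delta$ so small that all the integers $n+Msd$ lie in $[-N,N]$. A proportion of pairs $(n,d)$ bounded away from zero then satisfies all the conditions $p(n+Msd)\in U_r^c$, while only a proportion $o(1)$ meets one of the relevant exceptional sets in \eqref{eq:approx}. For any remaining pair, \eqref{eq:forced} shows that the array $e_r(s)=f(y_n+sMd/Q+r)$ satisfies the chosen requirements.
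\end{proof}

\begin{lemma}\label{l:hit}
For every nilmanifold $X$ and every $\kappa>0$, there is a positive integer $L$ with the following property. Any six subsets of $X$ of measure at least $\kappa$ are all met by a single set $\{\exp(j\xi)z:j=0,\dots,L-1\}$ with $z\in X$ and $|\xi|\le1$.
\end{lemma}

\begin{proof}
Choose $z$ according to $\mu$ and, independently, $\xi$ uniformly in the unit ball of $\mathfrak g$. For a real function $\phi\in L^2(X)$ of mean zero put
$$V_L(\phi)=\Ex\Big(\frac1L\sum_{j=0}^{L-1}\phi(\exp(j\xi)z)\Big)^2=\frac{\|\phi\|^2}L+\langle B_L\phi,\phi\rangle,$$
where $B_L$ collects the off-diagonal terms. For $j\ne0$ the element $\exp(j\xi)$ has a bounded, compactly supported density on $G$. So $B_L$ has a bounded kernel and is compact. By the triangle inequality, $V_{2L}(\phi)\le V_L(\phi)$. A translation of $X$ is ergodic when it is ergodic on the torus $G/[G,G]\Gamma$ \cite{AGH}, and this holds for $\exp\xi$ with probability one. Hence $V_L(\phi)\to0$ for each $\phi$.

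Along powers of $2$, the convergence is uniform for $\|\phi\|\le1$. Otherwise there are $\delta>0$ and functions $\phi_k$ of mean zero and norm at most $1$ with $V_{2^k}(\phi_k)\ge\delta$. By monotonicity and the compactness of $B_L$, a weak limit point $\phi$ of these satisfies $V_L(\phi)\ge\delta-1/L$ whenever $L$ is a power of $2$, which is impossible.

Choose $L$ with $V_L(\phi)<\kappa^2/6$ for all such $\phi$. Taking $\phi=1_U-\mu(U)$ shows that a set $U$ of measure at least $\kappa$ is missed with probability less than $\frac16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Suppose that a good colouring exists, and take $X$, $K$, $\eta$, $c_0$ and the sets $U_r^c$ from Lemma~\ref{l:open}. By part (a) and compactness, there is a rational $\delta>0$ such that every arc $\{\exp(s\xi)z:0\le s\le\delta\}$ with $|\xi|\le1$ lies in one of the sets $U_r^c$, $0\le r\le K$. Take $L$ from Lemma~\ref{l:hit} with $\kappa=\eta/2$, and then take $R=R(K,\delta,L)$ from Lemma~\ref{l:growth}.

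By Lemmas \ref{l:open}(b) and \ref{l:hit}, there are $z$ and $\xi$ with $|\xi|\le1$ such that the points $\exp(j\xi)z$, $0\le j<L$, meet each of $U_R^{c_0},\dots,U_{R+5}^{c_0}$. Consider the array given by Lemma~\ref{l:open}(c). On every interval of length $\delta$, one of its rows $0,\dots,K$ is constant. By Lemma~\ref{l:growth}, one of the rows $R,\dots,R+5$ has the constant value $-c_0$ on $[0,L]$. But each of these rows takes the value $c_0$ somewhere in $[0,L]$, a contradiction.
\end{proof}

\section{Existence of a monochromatic $\ell_5$}

\begin{theorem}\label{thm:main}
There is $n_0$ such that $\E^n\rightarrow(\ell_5,\ell_5)$ for all $n\ge n_0$.
\end{theorem}

\begin{proof}
Suppose not. Then every $\E^n$ has a red--blue colouring with no monochromatic $\ell_5$, and by compactness so does $\E^\infty$. Fix such a colouring of $\E^\infty$.

By Theorem~\ref{thm:Q} and compactness, there is a finite family $\mathcal P$ of quadratic progressions such that every red--blue colouring of their terms makes one of them monochromatic. A progression $y_i=x+id+\binom i2$ satisfies
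$$2y_i=(i+b)^2+(2x-b^2),\qquad b=d-\tfrac12.$$
After adding the same large integer to all terms, $2x-b^2\ge0$ for every member of $\mathcal P$. Write $2x-b^2=|w|^2$ with $w\in\Q^4$. The five points $(i+b,w)\in\Q^5$, $0\le i\le4$, form an $\ell_5$ and have squared norms $2y_i$.

Let $T$ be the union of these copies of $\ell_5$, and take $\iota$ from Theorem~\ref{thm:shell}. For $v\in T$, give the number $|v|^2/2$ the colour of $\iota(v)$. This is a well-defined colouring of the terms of $\mathcal P$, so some member of $\mathcal P$ is monochromatic. The image under $\iota$ of its five points is a monochromatic $\ell_5$, a contradiction.
\end{proof}

\end{document}
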